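# Step-up testing with arbitrarily correlated one-sided statistics: From Hochberg's procedure to exact error control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochberg's step-up procedure controls the familywise error rate of one-sided normal or $t$ tests when all correlations are nonnegative. It can fail otherwise. In practice the signs of the correlations are often mixed or unknown, and the exact remedies developed for this situation cover two or three hypotheses, or special dependence structures. Here we give two step-up procedures with exact control for any number of hypotheses, any correlation matrix and any degrees of freedom. The first keeps the largest critical value at $\alpha$ and multiplies the others by $1-8\alpha/7$. The second keeps all of Hochberg's critical values but makes no claims if some statistic is strongly in the wrong direction. We also prove that the unmodified procedure has error rate at most $\alpha/(1-8\alpha/7)$. The excess over $\alpha$ is therefore of order at most $\alpha^2$, and the exponent cannot be improved.

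## 1. Introduction

A common task in confirmatory studies is to test several one-sided hypotheses at once, with no assurance that the test statistics are positively correlated. We ask whether a step-up procedure can still be used, and at what cost. Two settings show why this matters.

### Motivating application 1: Trials with several endpoints

A trial compares a treatment with a control on several endpoints. If every $p$-value is below $\alpha$, the investigators would like to claim all the endpoints. If not, they would like to claim as many as the data allow. The procedure of Hochberg (1988) does both, whereas that of Holm (1979) does not meet the first requirement. However, an efficacy endpoint and a tolerability endpoint may well be negatively correlated, and the usual justification of Hochberg's procedure then fails.

### Motivating application 2: Contrasts in a linear model

Suppose that we compare each of several equally sized dose groups with a control, and also each dose with the next. Comparisons with the control have correlation $1/2$. Adjacent successive differences have correlation $-1/2$. The statistics share a variance estimate, so their null distribution is multivariate $t$, with a singular correlation matrix that has entries of both signs.

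Both settings call for a guarantee that holds for *every* correlation matrix.

The standard proof of Hochberg's procedure uses the inequality of Simes (1986), which holds under positive dependence [Sarkar (1998, 2008), Benjamini and Yekutieli (2001)]. It fails for two negatively correlated normal statistics [Hochberg and Rom (1995), Samuel-Cahn (1996)]. Without assumptions on the dependence, control can be restored by dividing the critical values by a constant close to 2.13 [Romano and Shaikh (2006)].

Several authors have sought a smaller correction. Brannath et al. (2009) introduced a trimmed Simes test for two hypotheses with arbitrary correlation, and Ristl et al. (2016) gave related tests for two and three endpoints. Gou and Tamhane (2018) treated distributions built from bivariate components, and conjectured on the basis of simulations that similar behavior holds more generally. Chi, Ramdas and Wang (2025) obtained a second-order bound for the Simes test under negative dependence. For normal statistics their condition requires all correlations to be nonpositive.

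Recent work allows mixed signs but addresses different questions. Zhang (2026) proves the two-sided Simes inequality at sufficiently small levels in each fixed dimension, and for certain sparse or block covariances. Wei (2026) gives asymptotic bounds on the size of the Simes test, with errors that depend on the dimension or the Gaussian width. Dobriban (2026), Lei (2026) and Lyu and Wang (2026) study the false discovery rate.

To our knowledge, no step-up procedure with essentially Hochberg's critical values was known to be valid for all dimensions and all correlations. We provide two.

## 2. Models and methods

We have two goals:

1. To control the familywise error rate exactly, without knowing anything about the correlations.
2. To bound the error rate of Hochberg's original procedure.

### 2.1. Notation and assumptions

We observe

$$
T_i=\frac{\mu_i+Z_i}{S},\qquad i=1,\dots,n. \tag{2.1}
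$$

Here $Z\sim \mathrm N_n(0,R)$, and $R$ is any correlation matrix, possibly singular. The variable $\nu S^2\sim\chi^2_\nu$ is independent of $Z$, and $\nu$ is a positive integer. We also allow $\nu=\infty$, which means $S=1$. In that case $1/\nu=0$, $\nu/(\nu+1)=1$ and $\nu+1=\infty$ in the formulas below.

Let $F_\nu$ be the $t_\nu$ distribution function and $t_{\nu,a}$ its upper $a$ quantile. We test $H_i:\mu_i\le0$ using $p_i=1-F_\nu(T_i)$. The familywise error rate (FWER) is the probability of rejecting at least one true $H_i$.

### 2.2. Step-up procedures

Fix constants $1/2>a_1\ge a_2\ge\cdots>0$, and put

$$
J=\min\bigl\{j\le n:\ \#\{l:p_l>a_j\}\le j-1\bigr\}. \tag{2.2}
$$

Thus $J$ is the first $j$ for which the $j$th largest $p$-value is at most $a_j$. The step-up procedure rejects every $H_l$ with $p_l\le a_J$. By the minimality of $J$, there are exactly $n-J+1$ rejections. If no $j$ qualifies, we set $J=\infty$ and reject nothing.

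Throughout, $\kappa=8/7$. We consider three procedures.

1. *Hochberg's procedure* uses $a_j=\alpha/j$.

2. *The shrunken procedure* uses
$$
a_1=\alpha,\qquad a_j=(1-\kappa\alpha)\frac{\alpha}{j}\quad(j\ge2). \tag{2.3}
$$

3. *The trimmed procedure* is Hochberg's procedure, except that it rejects nothing if $\min_lT_l\le-d$, where
$$
d=\sqrt{\frac{\nu}{\nu+1}}\;t_{\nu+1,\gamma},\qquad \gamma=\frac{\kappa\alpha}{1-\kappa\alpha}. \tag{2.4}
$$

### 2.3. Error control

**Theorem 2.1.** *In model (2.1), the following hold for all $n$, $\nu$, $R$ and $\mu$.*

*(a) For $0<\alpha<1/2$, the shrunken procedure has $\mathrm{FWER}\le\alpha$.*

*(b) For $0<\alpha\le1/4$, the trimmed procedure has $\mathrm{FWER}\le\alpha$.*

*(c) For $0<\alpha<1/2$, Hochberg's procedure has*
$$
\mathrm{FWER}\le\frac{\alpha}{1-\kappa\alpha}.
$$

The proof is in Section 4. We also show there that some modification is necessary, and that the bound in (c) has the right order up to a logarithmic factor (Proposition 4.5).

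#### 2.3.1. Correcting reported adjusted p-values

Part (c) can be applied after the fact. Let $\tilde p_i$ be the usual Hochberg-adjusted $p$-value, and define

$$
q_i=\frac{\tilde p_i}{1-\kappa\tilde p_i}\quad\text{if }\tilde p_i<7/15,\qquad q_i=1\quad\text{otherwise}.
$$

For $0<\alpha<1$, rejecting when $q_i\le\alpha$ is the same as running Hochberg's procedure at level $\alpha/(1+\kappa\alpha)$. By (c), this has FWER at most $\alpha$. The correction requires neither the raw data nor an estimate of $R$.

## 3. Applications

### 3.1. The size of the corrections

Table 1 gives the constants at conventional one-sided levels. They apply to every number of hypotheses.

**Table 1.** *Rounded constants from Theorem 2.1. Only the last column depends on $\nu$; it is shown for normal statistics.*

| $\alpha$ | Bound for Hochberg's procedure | Shrinkage factor $1-\kappa\alpha$ | Trimming point $-d$ |
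|---|---|---|---|
| 0.010 | 0.01012 | 0.989 | −2.27 |
| 0.025 | 0.02574 | 0.971 | −1.89 |
| 0.050 | 0.05303 | 0.943 | −1.55 |

At $\alpha=0.025$, protection against all correlation matrices costs less than 3% of each critical value. The distribution-free correction costs about half.

### 3.2. Illustrative example: Four hypotheses

Take $n=4$ and $\alpha=0.025$. The shrunken critical values are approximately

$$
0.025,\quad 0.01214,\quad 0.00810,\quad 0.00607.
$$

For the hypothetical $p$-values $(0.009,0.013,0.020,0.024)$, the shrunken procedure rejects all four hypotheses. For $(0.007,0.010,0.012,0.30)$, it rejects three. Holm's procedure rejects none in either case.

The price is small but real. If one $p$-value is $0.0062$ and the others are large, Holm's procedure makes a rejection and the shrunken procedure does not.

## 4. Analytic bounds and connections with the positively dependent case

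The proof conditions on one statistic and divides the others into two groups. The members of the first group can only help a rejection as the chosen statistic grows, so the classical argument applies to them. The second group matters only when a step-up test on a smaller family rejects. This gives a recursion in $n$.

The decomposition of the error rate by hypothesis follows Benjamini and Yekutieli (2001). Conditioning on residuals is also used by Fithian and Lei (2022), and our summation over intervals between critical values goes back to Hommel (1983). The new step is Proposition 4.3.

Fix the constants $a_j$. Let $Q_n$ be the supremum of $\Pr(J<\infty)$ when $\mu=0$, taken over all $\nu$ and all correlation matrices of order at most $n$. Clearly $Q_1=a_1$.

### 4.1. Reduction to the global null

**Proposition 4.1.** *If a step-up procedure rejects $H_i$, then the same procedure applied to any subfamily containing $H_i$ makes at least one rejection. Consequently $\mathrm{FWER}\le Q_n$.*

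*Proof.* Let the subfamily have $m$ members, and let $J$ be the index (2.2) for the full family. If $J\le m$, at most $J-1$ members of the subfamily have $p$-values above $a_J$, so the index $J$ qualifies for the subfamily. If $J>m$, then $p_i\le a_J\le a_m$, so the index $m$ qualifies.

Now take the subfamily to be the true hypotheses. The event that its step-up test rejects is increasing in the statistics, and $T_l\le Z_l/S$ whenever $H_l$ is true. The probability of this event is therefore at most $Q_n$. $\square$

The event that the test on the true hypotheses rejects *and* all their statistics exceed $-d$ is also increasing. It contains the error event of the trimmed procedure. So for all three procedures we may assume that $\mu=0$. We also assume $n\ge2$, since the case $n=1$ is immediate.

### 4.2. Conditioning on one statistic

Fix $i$. For $l\ne i$, write

$$
Z_l=\rho_lZ_i+\sigma_lW_l,\qquad \rho_l=R_{il},\qquad \sigma_l=\sqrt{1-\rho_l^2}.
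$$

The vector $W$ is centered normal with unit variances and is independent of $(Z_i,S)$. If $\sigma_l=0$, take $W_l$ to be an additional independent standard normal variable.

For finite $\nu$, the variable $Y=Z_i^2+\nu S^2$ is $\chi^2_{\nu+1}$. It is independent of $Z_i/\sqrt Y$, and hence of $T_i$. Therefore

$$
V=W\sqrt{(\nu+1)/Y}
$$

is multivariate $t$ with $\nu+1$ degrees of freedom and is independent of $T_i$. For $\nu=\infty$, put $V=W$.

Since $Y=S^2(\nu+T_i^2)$, we have $T_l=T_l(T_i)$, where

$$
T_l(x)=\rho_lx+\sqrt{1+x^2/\nu}\;U_l,\qquad U_l=\sigma_l\sqrt{\frac{\nu}{\nu+1}}\;V_l. \tag{4.1}
$$

Put $c_j=t_{\nu,a_j}$, so that $0<c_1\le c_2\le\cdots$. For $x\ge c_1$, define

$$
\begin{aligned}
A_j(x)&=\{l\ne i:T_l(x)\ge c_j\},\\
N_j(x)&=\{l\ne i:\rho_l+c_jx/\nu<0\},\\
A_j^+(x)&=A_j(x)\setminus N_j(x).
\end{aligned}
$$

We call the indices in $N_j(x)$ *adverse*. These sets are nonrandom, and they decrease as $j$ or $x$ increases. For normal statistics they consist simply of the indices with $\rho_l<0$.

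By (4.1), $l\in A_j(x)$ if and only if $U_l\ge g(x)$, where

$$
g(x)=\frac{c_j-\rho_lx}{\sqrt{1+x^2/\nu}},\qquad
g'(x)=-\frac{\rho_l+c_jx/\nu}{(1+x^2/\nu)^{3/2}}.
$$

If $l\notin N_j(x)$, then $g$ is nonincreasing on $[x,\infty)$. Hence

$$
A_j^+(x)\subseteq A_j^+(x')\qquad\text{for }x\le x'. \tag{4.2}
$$

If $l\in N_j(x)$, then $g$ is increasing on $[0,x]$, so $g(x)\ge g(0)=c_j>0$. Also, a positive value of $U_l$ is at most $V_l$. Hence

$$
l\in A_j(x)\cap N_j(x)\quad\Longrightarrow\quad V_l\ge c_j\ge t_{\nu+1,a_j}. \tag{4.3}
$$

The last inequality is the standard fact that $t_{\nu,a}$ is nonincreasing in $\nu$ for $a<1/2$ [Ghosh (1973)].

Next define

$$
J_i(x)=\min\{j\le n:|A_j(x)|\ge n-j\},\qquad
J_i^+(x)=\min\{j\le n:|A_j^+(x)|\ge n-j\}.
$$

Both are finite, and $J_i(x)\le J_i^+(x)$. By (4.2), $J_i^+$ is nonincreasing in $x$. Put

$$
\psi_i(x)=\frac{\mathbf 1\{x\ge c_{J_i(x)}\}}{n-J_i(x)+1},\qquad
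\psi_i^+(x)=\frac{\mathbf 1\{x\ge c_{J_i^+(x)}\}}{n-J_i^+(x)+1},
$$

and set both functions to zero for $x<c_1$.

The index $J_i(T_i)$ is what (2.2) gives when $p_i$ is replaced by zero, so $J_i(T_i)\le J$. If $p_i\le a_{J_i(T_i)}$, this replacement does not change the count at that index. Then $J=J_i(T_i)$ and $H_i$ is rejected. Conversely, if $H_i$ is rejected, then $p_i\le a_J\le a_{J_i(T_i)}$.

Thus $\psi_i(T_i)$ equals the reciprocal of the number of rejections when $H_i$ is rejected, and zero otherwise. Summing over $i$ and using the independence of $V$ and $T_i$, we get

$$
\mathbf 1\{J<\infty\}=\sum_i\psi_i(T_i),\qquad
\mathrm E\,\psi_i(T_i)=\mathrm E\int\psi_i\,dF_\nu. \tag{4.4}
$$

#### 4.2.1. The monotone part

**Proposition 4.2.** *For every value of $V$ and every $b\in(0,a_1]$,*

$$
\int_{x\ge t_{\nu,b}}\psi_i^+(x)\,dF_\nu(x)\le\max_{j\le n}\frac{\min(a_j,b)}{n-j+1}.
$$

*Proof.* Let $B$ be the set of $x\ge t_{\nu,b}$ with $\psi_i^+(x)>0$. It contains all sufficiently large $x$. Let $j^*$ be the largest value of $J_i^+$ on $B$, and suppose that it is attained at $x^*$.

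A point $x\in B$ with $x\ge x^*$ satisfies $x\ge c_{j^*}$. A point $x\in B$ with $x<x^*$ has $J_i^+(x)=j^*$ by monotonicity, so it also satisfies $x\ge c_{j^*}$. Hence $B$ has $F_\nu$-measure at most $\min(a_{j^*},b)$. On $B$ we have $\psi_i^+\le1/(n-j^*+1)$. $\square$

#### 4.2.2. The adverse part

**Proposition 4.3.** *For every $x\ge c_1$,*

$$
\Pr\{J_i(x)<J_i^+(x)\}\le Q_{n-1}. \tag{4.5}
$$

*Moreover,*

$$
\mathrm E\int(\psi_i-\psi_i^+)_+\,dF_\nu\le Q_{n-1}\sum_{j=1}^{n-1}\frac{a_j-a_{j+1}}{n-j+1}. \tag{4.6}
$$

*Proof.* Fix $x$ and omit it from the notation. If $N_1$ is empty, then $J_i=J_i^+$, and (4.5) is trivial. Otherwise let

$$
m=\max\{j\ge1:|N_j|\ge j\}.
$$

Then $1\le m\le n-1$ and $|N_{m+1}|\le m\le|N_m|$. Choose a nonrandom set $N$ such that

$$
N_{m+1}\subseteq N\subseteq N_m,\qquad |N|=m.
$$

The vector $(V_l)_{l\in N}$ follows model (2.1) with zero means and $\nu+1$ degrees of freedom. We claim that its step-up test rejects whenever $J_i<J_i^+$. This will prove (4.5).

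Suppose that $j=J_i<J_i^+$. Then $|A_j|\ge n-j>|A_j^+|$. So at most $j-1$ of the indices $l\ne i$ lie outside $A_j$, and $A_j\cap N_j$ is nonempty. There are two cases.

- If $j\le m$, then $N\subseteq N_j$. By (4.3), all but at most $j-1$ members of $N$ satisfy $V_l\ge t_{\nu+1,a_j}$. The index $j$ therefore qualifies in (2.2).
- If $j>m$, take $l\in A_j\cap N_j$. Then $l\in N_{m+1}\subseteq N$, and (4.3) gives $V_l\ge t_{\nu+1,a_j}\ge t_{\nu+1,a_m}$. The index $m$ therefore qualifies.

This proves the claim.

For (4.6), first suppose that $x\ge c_n$. Both indicators in the definitions of $\psi_i$ and $\psi_i^+$ equal one, and $J_i\le J_i^+$ gives $\psi_i(x)\le\psi_i^+(x)$.

Now suppose that $c_j\le x<c_{j+1}$ for some $j<n$. If $\psi_i(x)>0$, then $J_i(x)\le j$. Hence

$$
(\psi_i(x)-\psi_i^+(x))_+\le\frac{\mathbf 1\{J_i(x)<J_i^+(x)\}}{n-j+1}.
$$

The interval $[c_j,c_{j+1})$ has measure $a_j-a_{j+1}$. Integrating and applying (4.5) proves (4.6). $\square$

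**Note 4.1.** The argument uses the fact that the constants $a_j$ do not depend on the size of the family. The corresponding constants of the Simes test do depend on it, so the argument does not apply to that test.

**Note 4.2.** For $t$ statistics, the adverse set depends on both the critical value and $x$. The nesting of the sets $N_j$ allows a single family $N$ to serve for all $j$. Thus no union bound over critical values is needed.

### 4.3. The recursion and the proof of the theorem

The sum in (4.6) is controlled by one numerical inequality.

**Proposition 4.4.** *For every $n\ge2$,*

$$
\kappa_n:=\sum_{j=1}^{n-1}\frac{n}{j(j+1)(n-j+1)}\le\frac87.
$$

*Proof.* Let $h_n=\sum_{j\le n}1/j$. Summing the identity

$$
\frac1{j(j+1)(n+1-j)}=\frac1{(n+1)j}-\frac1{(n+2)(j+1)}+\frac1{(n+1)(n+2)(n+1-j)}
$$

gives

$$
\kappa_n=1+\frac{2nh_n-4n-4}{(n+1)(n+2)}.
$$

The claim is therefore equivalent to

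$$
h_n\le\frac{31}{14}+\frac n{14}+\frac{15}{7n}. \tag{4.7}
$$

We use $h_n\le\log n+0.578+1/(2n)$ and $\log n\le\log15-1+n/15\le1.709+n/15$. The right side of (4.7) minus the left side is then at least

$$
\frac n{210}+\frac{23}{14n}-0.073\ \ge\ 2\sqrt{\frac{23}{2940}}-0.073\ >\ 0.\qquad\square
$$

*Proof of Theorem 2.1(a) and (c).* We treat both procedures together. Take

$$
a_1=\alpha,\qquad a_j=\beta/j\quad(j\ge2),
$$

where $0<\beta\le\alpha<1/2$. Put $x_0=t_{\nu,\beta}$, so that $c_1\le x_0<c_2$.

Since $j(n-j+1)\ge n$ for $1\le j\le n$, Proposition 4.2 with $b=\beta$ gives

$$
\int_{x\ge x_0}\psi_i^+\,dF_\nu\le\frac\beta n. \tag{4.8}
$$

By Proposition 4.4,

$$
\sum_{j=1}^{n-1}\frac{a_j-a_{j+1}}{n-j+1}=\frac{\alpha-\beta+\kappa_n\beta}{n}\le\frac{\alpha-\beta+\kappa\beta}{n}. \tag{4.9}
$$

Fix $i$, and consider two cases.

*Case 1: $N_1(x_0)$ is empty.* No index is adverse for any $j$ when $x\ge x_0$, so $\psi_i=\psi_i^+$ on that range. On $[c_1,x_0)$, a nonzero value of $\psi_i$ requires $J_i=1$, so $\psi_i\le1/n$. Hence

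$$
\mathrm E\,\psi_i(T_i)\le\frac\beta n+\frac{\alpha-\beta}n=\frac\alpha n.
$$

*Case 2: $N_1(x_0)$ is nonempty.* For $c_1\le x<x_0$, the set $N_1(x)$ is also nonempty. Thus $|A_1^+(x)|<n-1$ and $J_i^+(x)\ge2$. Since $x<c_2$, it follows that $\psi_i^+(x)=0$. Combining (4.6), (4.8) and (4.9), we obtain

$$
\mathrm E\,\psi_i(T_i)\le\frac{\beta+(\alpha-\beta+\kappa\beta)Q_{n-1}}n.
$$

Now sum over $i$ in (4.4). This yields

$$
Q_n\le\max\bigl\{Q_{n-1},\ \beta+(\alpha-\beta+\kappa\beta)Q_{n-1}\bigr\},\qquad Q_1=\alpha. \tag{4.10}
$$

The first term in the maximum covers matrices of order less than $n$. It also covers Case 1, because $Q_{n-1}\ge\alpha$.

For (a), take $\beta=\alpha(1-\kappa\alpha)$. Since $\kappa\ge1$, we have $\alpha-\beta+\kappa\beta\le\kappa\alpha$. If $Q_{n-1}\le\alpha$, the second term in (4.10) is at most $\beta+\kappa\alpha^2=\alpha$. By induction, $Q_n\le\alpha$ for every $n$.

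For (c), take $\beta=\alpha$ and put $q=\alpha/(1-\kappa\alpha)$. Then $q\ge\alpha$ and $\alpha+\kappa\alpha q=q$. By induction, $Q_n\le q$ for every $n$.

Proposition 4.1 completes both proofs. $\square$

*Proof of Theorem 2.1(b).* Use Hochberg's constants, and keep the notation $q$ from the preceding proof. Then $\gamma=\kappa q$. For $\alpha\le1/4$ we have $\alpha\le\gamma\le2/5$, so $0<d\le c_1$.

Let $G=\{\min_lT_l>-d\}$. By the remark after Proposition 4.1 and by (4.4), it suffices to show that

$$
\mathrm E\{\psi_i(T_i)\mathbf 1_G\}\le\alpha/n\qquad\text{for each }i.
$$

If $N_1(c_1)$ is empty, this follows from Case 1 above with $\beta=\alpha$. Otherwise choose $l$ with $\rho_l<0$, and let

$$
D=\Bigl\{\sqrt{\nu/(\nu+1)}\;V_l\le-d\Bigr\}.
$$

This event depends only on $V$, and $\Pr(D)=\gamma$ by (2.4). On $D$ we have $U_l\le-\sigma_ld\le0$. For every $x\ge c_1\ge d$, equation (4.1) then gives

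$$
T_l(x)\le-(|\rho_l|+\sigma_l)d\le-d.
$$

Hence $\psi_i(T_i)\mathbf 1_G=0$ on $D$. Applying (4.8), (4.6), (4.9) and the bound $Q_{n-1}\le q$, we find

$$
\begin{aligned}
\mathrm E\{\psi_i(T_i)\mathbf 1_G\}
&\le\mathrm E\Bigl\{\mathbf 1_{D^c}\int\psi_i^+\,dF_\nu\Bigr\}+\mathrm E\int(\psi_i-\psi_i^+)_+\,dF_\nu\\
&\le(1-\gamma)\frac\alpha n+\frac{\kappa\alpha q}n=\frac\alpha n.\qquad\square
\end{aligned}
$$

**Note 4.3.** If all correlations are at least $-t_{\nu,\alpha}^2/\nu$, then Case 1 always applies to Hochberg's procedure, and no correction is needed. For normal statistics this is the classical condition that the correlations be nonnegative.

### 4.4. The two-hypothesis case and the need for a correction

The failure for two negatively correlated normal statistics is known from Hochberg and Rom (1995) and Samuel-Cahn (1996). We include a short calculation to show how close Theorem 2.1 is to the best possible result.

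**Proposition 4.5.** *Let $n=2$, $\nu=\infty$ and $\mu=0$, and let $\rho$ be the correlation.*

*(a) Every step-up procedure with $a_1>a_2\ge\alpha/2$ has FWER greater than $\alpha$ for some $\rho<0$.*

*(b) For Hochberg's procedure with $\rho=-1/c_1^2$, as $\alpha\to0$,*

$$
\mathrm{FWER}-\alpha\sim\frac{\log2}{2e}\,\frac{\alpha^2}{\log(1/\alpha)}.
$$

*Proof.* We have

$$
\mathrm{FWER}=2a_2+\Pr\{T_1,T_2\in[c_1,c_2)\}-\Pr\{T_1,T_2\ge c_2\}. \tag{4.11}
$$

For (a), choose $c_1<u<v<c_2$. When $-1<\rho<0$, the joint density on $[u,v]^2$ is at least

$$
\frac1{2\pi}\exp\Bigl\{-\frac{v^2}{1+\rho}-\frac{(v-u)^2}4\Bigr\}.
$$

The last probability in (4.11) is at most $\Pr(T_1+T_2\ge2c_2)\le\exp\{-c_2^2/(1+\rho)\}$. Since $v<c_2$, the first probability exceeds the last when $\rho$ is close enough to $-1$.

For (b), the excess in (4.11) equals

$$
\Delta(\rho)=\Pr(T_1,T_2\ge c_1)-2\Pr(T_1\ge c_1,\ T_2\ge c_2),
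$$

and $\Delta(0)=0$. Let $\phi_\rho$ be the standard bivariate normal density. The derivative in $\rho$ of $\Pr(T_1\ge s,T_2\ge t)$ is $\phi_\rho(s,t)$ [Plackett (1954)]. Therefore

$$
\Delta'(\rho)=\phi_\rho(c_1,c_1)-2\phi_\rho(c_1,c_2).
$$

Let $\phi$ be the standard normal density and $\lambda$ its hazard rate. Recall that $\lambda(c)\sim c$ and $\lambda'(c)\to1$ as $c\to\infty$. Since $\int_{c_1}^{c_2}\lambda=\log2$, we have $c_1(c_2-c_1)\to\log2$, and

$$
\frac{2\phi(c_2)}{\phi(c_1)}=\frac{\lambda(c_2)}{\lambda(c_1)}=1+\frac{\log2+o(1)}{c_1^2}.
$$

Put $\rho=-y/c_1^2$. Uniformly for $0\le y\le1$,

$$
\frac{2\phi_\rho(c_1,c_2)}{\phi_\rho(c_1,c_1)}=1+\frac{(1-y)\log2+o(1)}{c_1^2},
\qquad
\phi_\rho(c_1,c_1)\sim\alpha^2c_1^2e^{-y}.
$$

Integrating $\Delta'$ gives

$$
\Delta(-1/c_1^2)\sim\frac{\alpha^2\log2}{c_1^2}\int_0^1(1-y)e^{-y}\,dy=\frac{\alpha^2\log2}{e\,c_1^2}.
$$

Finally, $c_1^2\sim2\log(1/\alpha)$. $\square$

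**Note 4.4.** These lower bounds extend to every $n\ge2$ by sending the other means to $+\infty$. In particular, a step-up procedure that is valid for all correlations and has $a_1=\alpha$ must have $a_2<\alpha/2$. Some loss relative to Holm's procedure is therefore unavoidable.

## 5. Discussion

For one-sided normal and $t$ tests, positive dependence is needed only to remove a second-order term from the error rate of Hochberg's procedure. This term is bounded uniformly in the number of hypotheses, the correlations and the degrees of freedom. It can be removed by a slight change to the critical values or by trimming.

The two remedies suit different studies. The shrunken procedure rejects all hypotheses whenever all $p$-values are at most $\alpha$, and it loses little however many hypotheses there are. We would use it by default. Trimming is attractive when there are few endpoints and evidence of harm on one would prevent a claim in any case. With many true hypotheses it would often suppress all rejections. For two hypotheses, the trimming rule of Brannath et al. (2009) is milder than ours. Their proof uses the two-sided Simes inequality, which remains open in general [Zhang (2026)].

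Several questions remain. The upper bound in Theorem 2.1(c) and the lower bound in Proposition 4.5(b) differ by a logarithmic factor, so we have not found the exact worst case for the unmodified procedure. We do not settle the two-sided problem, or the validity of the Simes test. Finally, our $t$ statistics share one variance estimate. Endpoints with separately estimated variances are covered only through their large-sample normal limit.

## References

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

Brannath, W., Bretz, F., Maurer, W. and Sarkar, S. (2009). Trimmed weighted Simes' test for two one-sided hypotheses with arbitrarily correlated test statistics. *Biom. J.* **51** 885–898.

Chi, Z., Ramdas, A. and Wang, R. (2025). Multiple testing under negative dependence. *Bernoulli* **31** 1230–1255.

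Dobriban, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* **50** 3091–3118.

Ghosh, B. K. (1973). Some monotonicity theorems for $\chi^2$, $F$ and $t$ distributions with applications. *J. R. Stat. Soc. Ser. B* **35** 480–492.

Gou, J. and Tamhane, A. C. (2018). Hochberg procedure under negative dependence. *Statist. Sinica* **28** 339–362.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* **75** 800–802.

Hochberg, Y. and Rom, D. (1995). Extensions of multiple testing procedures based on Simes' test. *J. Statist. Plann. Inference* **48** 141–152.

Holm, S. (1979). A simple sequentially rejective multiple test procedure. *Scand. J. Stat.* **6** 65–70.

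Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. *Biom. J.* **25** 423–430.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812.

Lyu, C. and Wang, R. (2026). On the false discovery rate of one-sided p-values under Gaussian dependence. arXiv:2611.19589.

Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* **41** 351–360.

Ristl, R., Frommlet, F., Koch, A. and Posch, M. (2016). Fallback tests for co-primary endpoints. *Stat. Med.* **35** 2669–2686.

Romano, J. P. and Shaikh, A. M. (2006). Stepup procedures for control of generalizations of the familywise error rate. *Ann. Statist.* **34** 1850–1873.

Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? *Biometrika* **83** 928–933.

Sarkar, S. K. (1998). Some probability inequalities for ordered MTP₂ random variables: A proof of the Simes conjecture. *Ann. Statist.* **26** 494–504.

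Sarkar, S. K. (2008). On the Simes inequality and its generalization. *IMS Collections* **1** 231–242.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73** 751–754.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini–Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
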